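\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ii{\mathrm{i}}
\newcommand\one{\mathbf{1}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The $(n-1)$-linear restriction estimate]{An elementary proof of the $(n-1)$-linear restriction estimate with degenerate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
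We give a short and self-contained proof of the $\ell^pL^{\frac2{n-2}}$ estimate of Bejenaru and Chan for $n-1$ transversal hypersurfaces in $\R^n$ with degenerate curvature. We factor the indicator function of an arbitrary set into conditional probabilities, and this reduces the estimate to two linear weighted $L^2$ bounds. No polynomial partitioning, multilinear Kakeya or restriction theorem, or $\epsilon$-removal lemma is needed. The argument uses two derivatives of the hypersurfaces, and its constant is independent of the curvature parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le k\le n-1$. For $x\in\R^n$ let $\bar x_i\in\R^{n-1}$ be obtained by deleting the $i$-th coordinate. We consider hypersurfaces $S_1,\dots,S_k\subset\R^n$, where $S_i$ is the graph in the direction $e_i$ of a function $\varphi_i$, and their extension operators
\[
\calE_if(x)=\int_{U_i}e^{\ii(\bar x_i\cdot\xi+x_i\varphi_i(\xi))}f(\xi)\,d\xi ,\qquad U_i\subset\R^{n-1}.
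\]
The $k$-linear restriction problem is to find the exponents $p$ for which
\begin{equation}\label{MRE}
\Big\|\prod_{i=1}^k\calE_if_i\Big\|_{L^p(\R^n)}\les\prod_{i=1}^k\|f_i\|_{L^2(U_i)}.
\end{equation}
Write $N_i(\zeta_i)$ for the unit normal and $S_{N(\zeta_i)}$ for the shape operator of $S_i$ at $\zeta_i$. The first hypothesis is transversality: for all $\zeta_i\in S_i$,
\begin{equation}\label{trans}
|N_1(\zeta_1)\wedge\dots\wedge N_k(\zeta_k)|\ge c_0>0 .
\end{equation}
The second is curvature: for each $i$, and each $v$ orthogonal to $N_1(\zeta_1),\dots,N_k(\zeta_k)$,
\begin{equation}\label{curv}
|N_1(\zeta_1)\wedge\dots\wedge N_k(\zeta_k)\wedge S_{N(\zeta_i)}v|\ge c_0\nu_i|v| .
\end{equation}
Here $0<\nu_i\le1$ are parameters, which in the classical problem equal $1$.

Under \eqref{trans} alone, Bennett, Carbery and Tao \cite{BCT} proved \eqref{MRE} for $p=\frac2{k-1}$ on balls of radius $R$, with a loss of $R^\epsilon$. With \eqref{curv} the expected threshold drops to
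\[
p(k)=\frac{2(n+k)}{k(n+k-2)}.
\]
For $k=1$ this is the Stein--Tomas theorem \cite{To,St}. For $k=2$ the range $p>p(k)$ is due to Wolff \cite{Wo} for the cone and to Tao \cite{Ta} for the paraboloid. Bejenaru \cite{Be3} obtained this range for $k=n-1$. Recently Temur treated $k=n-2$ in \cite{Te1}, and in \cite{Te2} he reached the endpoint $p=p(k)$ for all $2\le k<n$, under a signature condition when $n-k$ is even. The last three papers are based on Guth's polynomial partitioning \cite{Gu3}, and their constants depend on the lower bound for the curvature.

From now on $k=n-1$, so that $p(k)=\frac{2(2k+1)}{k(2k-1)}$. Motivated by the quadratic Schr\"odinger equation \cite{BBC}, Bejenaru and Chan \cite{BC} allowed the $\nu_i$ to be arbitrarily small, under the matching upper bound
\begin{equation}\label{upper}
|\nabla\varphi_i|+|\nabla^2\varphi_i|\le C_0\nu_i .
\end{equation}
The gradient bound expresses their choice of coordinates, in which $e_i$ is a normal of $S_i$. We assume that $U_i$ has diameter at most $C_0$. As usual, the hypotheses are imposed on a slightly enlarged patch: $\varphi_i$ is $C^2$ on the $c_0$-neighborhood of $U_i$, and $S_i$ is its graph over that neighborhood. (In \cite{BC} it is also assumed that $|\nabla^3\varphi_i|\les\nu_i$. With this bound, hypotheses given only on $U_i$, say a ball or a cube, persist on such a neighborhood after extending $\varphi_i$ and adjusting $c_0,C_0$.)

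Set $\nu_n=1$, and let $\calP$ be the family of parallelepipeds $\prod_{j=1}^n[\nu_j^{-1}l_j,\nu_j^{-1}(l_j+1)]$ with $l\in\Z^n$. Let $\|F\|_{\ell^p_\calP L^q}$ be the $\ell^p$ quasi-norm of the sequence $(\|F\|_{L^q(P)})_{P\in\calP}$. We prove the following.

\begin{theo}\label{main}
Let $k=n-1$, and assume \eqref{trans}, \eqref{curv} and \eqref{upper}. For every $p(k)<p\le\infty$ there is a constant $C=C(n,p,c_0,C_0)$ such that
\begin{equation}\label{mainE}
\Big\|\prod_{i=1}^k\calE_if_i\Big\|_{\ell^p_\calP L^{\frac2{k-1}}}\le C\prod_{i=1}^k\|f_i\|_{L^2(U_i)}.
\end{equation}
\end{theo}

This is \cite[Theorem 1.4]{BC} with two improvements. Only two derivatives are used. Also, the constant, which in \cite{BC} is $O_\epsilon(\max_i\nu_i^{-\epsilon})$, does not depend on the $\nu_i$; this was anticipated there. For $\nu_i=1$ we recover the theorem of \cite{Be3}, and so, when $n=3$, Tao's bilinear estimate. We do not address the endpoint.

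The proof in \cite{BC} combines polynomial partitioning, an induction on the dimension of a variety, the endpoint multilinear Kakeya inequality \cite{Gu1,CV}, the localized multilinear restriction theorem of \cite{Be2}, and an $\epsilon$-removal argument based on sparse collections. We use none of these. Our argument runs as follows. Given a union $X$ of $N$ unit cubes, we write the uniform probability on $X$ as a product $w_1\cdots w_k$ of conditional probabilities. At every scale, $w_1$ has mass at most one on planes parallel to $e_1,e_n$, and $w_i$, $i\ge2$, has mass at most one on lines parallel to $e_i$. After a rescaling, the waves $u_i$ with unit data satisfy, up to factors $N^\epsilon$,
\[
\int_Xw_1^{2/3}|u_1|^2\les1,\qquad\int_Xw_i|u_i|^2\les1\quad(i\ge2).
\]
The first bound is modeled on the $L^6$ Stein--Tomas estimate in the plane, and the second on the conservation of mass. Multiplying the two at a typical cube of $X$ gives the exponent $p(k)$.

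Several of the ideas have antecedents. The passage from a multilinear estimate to linear weighted ones by factorization comes from Carbery, H\"anninen and Valdimarsson \cite{CHV1,CHV2}. Lemma \ref{factor} is a multiscale version of the telescoping factorization for the Loomis--Whitney inequality in \cite{CHV1}. Working with nearly flat pieces and losing a constant at each scale is the method of Guth \cite{Gu2} and Bejenaru \cite{Be1}, and Lemmas \ref{factor} and \ref{riesz} together are a dual form of their induction. Separating near from far interactions, and using the surface swept out by tubes through a point, go back to \cite{Wo,Ta}. The truncation in Section \ref{strunc} is the Stein--Tomas argument in the form used by Tao and Vargas \cite{TV}. Lemma \ref{mirsky} is the weighted form of Mirsky's theorem \cite{Mi}, and cone orders were used to produce Lipschitz graphs by Alberti, Cs\"ornyei and Preiss \cite{ACP}. Finally, \eqref{goal} below is an uncertainty principle of a similar kind to the one for two Lipschitz graphs in \cite[Lemma 2.1]{Te2}.

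\subsection{Supporting results}
We quote two classical inequalities. The first is that of Loomis and Whitney \cite{LW}: if $k\ge2$ and $H_i\ge0$ is a function on $[0,1]^k$ independent of $x_i$, then
\begin{equation}\label{LW}
\Big(\int\prod_{i=1}^kH_i^{\frac1{k-1}}\Big)^{k-1}\le\prod_{i=1}^k\int H_i .
\end{equation}
The second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $\phi$ is a real $C^2$ function with $|\phi''|\ge\lambda>0$ on an interval, and $\chi\in C^1_c$ is supported in that interval, then
\begin{equation}\label{vdC}
\Big|\int e^{\ii\phi}\chi\Big|\les\lambda^{-\frac12}\|\chi'\|_{L^1}.
\end{equation}

\subsection{Notation}
Throughout, $K\ge4$ is a large integer, chosen at the end in terms of $p$. The letter $C$ and the constants implicit in $\les$, $\approx$, $O(\cdot)$ depend only on $n,c_0,C_0$. It is essential that they do not depend on $K$. We write $\les_K$ and $O_K(\cdot)$ when dependence on $K$ and $p$ is allowed. No constant depends on the $\nu_i$.

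We use $\hat g(\xi)=\int e^{-\ii x\cdot\xi}g(x)\,dx$ and $\la x\ra=(1+|x|^2)^{1/2}$. The spectrum of a function is the support of its Fourier transform. A $K^l$-cube is a set $K^l(u+[0,1)^n)$ with $u\in\Z^n$. Unit cubes ($l=0$) are denoted by $q$, and $c(Q)$ is the center of a cube $Q$. For $I\subset\{1,\dots,n\}$ we split $x=(x_I,x_{I^c})$.

\section{Tools from differential geometry}\label{sgeom}

In this section we remove the parameters $\nu_i$ by a change of variables. When discussing the $i$-th wave we write
\[
x=(t,\bar x)=(t,z,y),\qquad t=x_i,\quad z=x_n,
\]
where $y\in\R^{k-1}$ collects the remaining coordinates. The dual variables are $\xi=(\tau,\bar\xi)=(\tau,\omega,\eta)$.

\begin{defin}\label{normal}
Let $B=\{|\omega|\le K^{-1},\ |\eta_j|\le L_j\}$, where the $L_j\ge1$ are arbitrary. A real function $\Phi\in C^2(3B)$ is a normalized phase in the direction $i$ if
\begin{equation}\label{norm}
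|\Phi|\les1,\quad|\nabla\Phi|\les K^{-1},\quad|\partial_\omega^2\Phi|\approx1,\quad|\partial_\omega\nabla_\eta\Phi|\les K^{-1},\quad|\nabla_\eta^2\Phi|\les K^{-2}.
\end{equation}
Its extension operator is $Ef(x)=\int_Be^{\ii(t\Phi(\bar\xi)+\bar x\cdot\bar\xi)}f(\bar\xi)\,d\bar\xi$.
\end{defin}

\begin{prop}\label{model}
Let $p>p(k)$ and let $K$ be large enough. If $E_i$ is the extension operator of a normalized phase in the direction $i$, for $i=1,\dots,k$, then
\[
\Big\|\prod_{i=1}^k\|E_if_i\|_{L^2(q)}\Big\|_{\ell^p_q}\les_K\prod_{i=1}^k\|f_i\|_{L^2}.
\]
\end{prop}

The proposition is proved in Section \ref{smain}. We first check that it suffices.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: aligning the normals.} Cut each $U_i$ into $O_K(1)$ pieces whose diameter is a small multiple of $K^{-2}$. By the quasi-triangle inequality we may keep one piece of each. Pick $\zeta_i^0\in S_i$ over the $i$-th piece. Let $G$ be the matrix whose columns are $N_1(\zeta_1^0),\dots,N_k(\zeta_k^0)$ and a unit vector orthogonal to them. By \eqref{trans}, both $G$ and $G^{-1}$ are bounded.

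The substitution $x=Gx'$ and a modulation replace $S_i$ by $G^T(S_i-\zeta_i^0)$, whose normal at the origin is $e_i$. Near the origin this surface is the zero set of a function with gradient of size $\approx1$ and Hessian $O(\nu_i)$. By the implicit function theorem it is, over a cube of side $\approx1$, the graph in the direction $e_i$ of a function $\tilde\varphi_i$ with
\[
\tilde\varphi_i(0)=0,\qquad\nabla\tilde\varphi_i(0)=0,\qquad|\nabla^2\tilde\varphi_i|\les\nu_i .
\]
Our piece lies over $\{|\xi|_\infty\le K^{-2}\}$, and the change of parametrization has Jacobian $\approx1$.

At any point of this graph, $v=G^{-T}(e_n+(\partial_n\tilde\varphi_i)e_i)$ is tangent to $S_i$ at the corresponding point $\zeta_i$. It has length $\approx1$ and is orthogonal to $N_j(\zeta_j^0)$ for $j\ne i$. So \eqref{curv} applies to it, with $\zeta_j=\zeta_j^0$ for $j\ne i$. Since $k=n-1$, the left side of \eqref{curv} is $|N_1\wedge\dots\wedge N_k|\,|\la S_{N(\zeta_i)}v,v\ra|/|v|$. Therefore
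\[
|\partial_n^2\tilde\varphi_i|\approx|\la S_{N(\zeta_i)}v,v\ra|\approx\nu_i .
\]

\emph{Step 2: rescaling.} Put $x'_j=K^2\nu_j^{-1}x''_j$ for $j\le k$, and $x'_n=Kx''_n$. In the variable $x''$ the $i$-th wave has the phase
\[
\Phi_i(\omega,\eta)=K^2\nu_i^{-1}\tilde\varphi_i(\xi),\qquad\text{where }\ \xi_n=K^{-1}\omega,\quad\xi_j=K^{-2}\nu_j\eta_j\ \ (j\ne i,n).
\]
The cube $\{|\xi|_\infty\le K^{-2}\}$ becomes the box $B$ with $L_j=\nu_j^{-1}$. On the triple of this cube we have $|\tilde\varphi_i|\les\nu_iK^{-4}$ and $|\nabla\tilde\varphi_i|\les\nu_iK^{-2}$. So the chain rule gives \eqref{norm}.

Let $\Lambda=\operatorname{diag}(\nu_1,\dots,\nu_n)$, so that $\calP$ is the grid of unit cubes in the variable $\Lambda x$. By \eqref{upper}, the off-diagonal entries in the $i$-th column of $G$ are $O(\nu_i)$. Hence $\Lambda G\Lambda^{-1}$ is bounded, and since its determinant is $\det G$, so is its inverse. It follows that each $P\in\calP$ meets $O_K(1)$ unit cubes in the variable $x''$, and conversely.

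Up to factors depending on $K$, passing to $x''$ multiplies the $L^{\frac2{k-1}}$ quasi-norm by $(\nu_1\cdots\nu_k)^{\frac{k-1}2}$, and the $L^2$ norm of the $i$-th datum by $\prod_{j\ne i}\nu_j^{1/2}$. The two sides of \eqref{mainE} therefore change by the same factor. It remains to bound $\|\prod_iu_i\|_{L^{2/(k-1)}(q)}$ in $\ell^p_q$, where $u_i=E_if_i$ has a normalized phase.

\emph{Step 3: a single cube.} On $q$, let $H_i$ be the supremum of $|u_i|^2$ over the variables $x_i$ and $x_n$. We apply \eqref{LW}, which is not needed if $k=1$, and then the fundamental theorem of calculus in $x_i$ and $x_n$:
\[
\Big\|\prod_{i=1}^ku_i\Big\|^2_{L^{\frac2{k-1}}(q)}\le\prod_{i=1}^k\int_qH_i\les\prod_{i=1}^k\ \sum_{a,b\in\{0,1\}}\|\partial_{x_i}^a\partial_{x_n}^bu_i\|^2_{L^2(q)}.
\]
Now $\partial_{x_i}^a\partial_{x_n}^bu_i=E_i\big((\ii\Phi_i)^a(\ii\omega)^bf_i\big)$, and $\Phi_i$ and $\omega$ are bounded. So Proposition \ref{model} applies to each of the resulting $4^k$ products.
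\end{proof}

\section{Tools from combinatorics}\label{scomb}

A $K^{l+1}$-cube has $K^n$ children, which are $K^l$-cubes. An \emph{$I$-row} is a maximal set of children with the same projection to the coordinates $x_{I^c}$.

\begin{defin}
An $I$-weight of depth $J$ is a product $w=a_0a_1\cdots a_{J-1}$ of nonnegative functions on $\R^n$, where $a_l$ is constant on $K^l$-cubes and its values on any $I$-row of any $K^{l+1}$-cube add up to at most $1$.
\end{defin}

In particular $a_l\le1$. The next lemma is where multilinearity enters.

\begin{lemma}\label{factor}
Let $I_1,\dots,I_k$ be a partition of $\{1,\dots,n\}$, let $X$ be a union of at most $N$ unit cubes, and let $J\ge1$. There are $I_i$-weights $w_i$ of depth $J$ such that $w_1\cdots w_k\ge1/N$ on $X$.
\end{lemma}

\begin{proof}
The weights can be defined separately on each $K^J$-cube, so we may assume $X\subset[0,K^J)^n$. Label the unit cubes by their corners $\sum_{l<J}K^ld_l$, with digits $d_l\in\{0,\dots,K-1\}^n$. Order the blocks of digits $(d_l)_{I_i}$ by decreasing $l$ and, for equal $l$, by increasing $i$.

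Choose a cube of $X$ uniformly at random. For a unit cube $q$, let $a_{i,l}(q)$ be the conditional probability that the random cube agrees with $q$ in the block $(d_l)_{I_i}$, given that it agrees with $q$ in all earlier blocks. If the condition has probability zero, put $a_{i,l}(q)=0$. This function does not depend on $d_0,\dots,d_{l-1}$, so it is constant on $K^l$-cubes. Along an $I_i$-row the block $(d_l)_{I_i}$ varies while the earlier blocks stay fixed, so the row sums are at most $1$. Thus $w_i=\prod_la_{i,l}$ is an $I_i$-weight. Finally, $\prod_iw_i(q)$ is the probability of choosing $q$.
\end{proof}

An $I$-weight has little mass on a flat Lipschitz graph over the coordinates $x_I$.

\begin{lemma}\label{graph}
Let $w$ be an $I$-weight of depth $J$. Let $\Gamma\subset\R^n$ have diameter $\les K^J$ and satisfy
\[
|x_{I^c}-x'_{I^c}|\les K^{-1}|x-x'|+1,\qquad x,x'\in\Gamma .
\]
Then $\sum_{q\cap\Gamma\ne\emptyset}w(q)\les C^J$.
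\end{lemma}

\begin{proof}
Let $s_l$ be the supremum, over $K^l$-cubes $Q$, of the sum of $a_0\cdots a_{l-1}$ over the unit cubes of $Q$ that meet $\Gamma$. Then $s_0\le1$. Inside a $K^{l+1}$-cube, $x_{I^c}$ varies by $O(K^l)$ on $\Gamma$, so the children that meet $\Gamma$ lie in $O(1)$ $I$-rows. Hence $s_{l+1}\le Cs_l$. Since $\Gamma$ meets $O(1)$ $K^J$-cubes, the lemma follows.
\end{proof}

In a partially ordered set, a chain is a set of pairwise comparable elements, and an antichain is a set of pairwise incomparable elements.

\begin{lemma}\label{mirsky}
Let $(\calL,\prec)$ be a finite partially ordered set. Suppose that the sum of $\lambda:\calL\to[0,\infty)$ over every chain is at most $H$. Then $\lambda$ is a finite sum $\sum_sc_s\one_{\calA_s}$, where the $\calA_s$ are antichains, $c_s\ge0$ and $\sum_sc_s\le H$.
\end{lemma}

\begin{proof}
Let $h(\theta)$ be the largest sum of $\lambda$ over a chain with top element $\theta$. Assign to $\theta$ the interval $(h(\theta)-\lambda(\theta),h(\theta)]\subset(0,H]$. If $\theta\prec\theta'$ then $h(\theta)\le h(\theta')-\lambda(\theta')$, so their intervals are disjoint. Thus the set $\calA(s)$ of those $\theta$ whose interval contains $s$ is an antichain, and $\lambda=\int_0^H\one_{\calA(s)}\,ds$.
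\end{proof}

\section{Weighted estimates}\label{sweight}

The goal of this section is the following pair of linear estimates.

\begin{prop}\label{linear}
Let $\Phi$ be a normalized phase in the direction $i$, let $\|f\|_{L^2}=1$, and let $X$ be a union of at most $K^J$ unit cubes, $J\ge1$.
\begin{enumerate}
\item[(i)] If $w$ is an $\{i\}$-weight of depth $2J$, then $\int_Xw|Ef|^2\les C^J$.
\item[(ii)] If $w$ is an $\{i,n\}$-weight of depth $2J$, $M\ge1$, and $w\ge1/M$ on $X$, then $\int_X|Ef|^2\les_KC^JM^{2/3}$.
\end{enumerate}
\end{prop}

We work with the dual formulation. For a bounded function $w\ge0$ and a positive measure $m$ on $\R^n$, let
\[
A(w,m)=\sup\Big\{\int|\hat g|^2\,dm:\ \int\frac{|g|^2}w\le1\Big\},
\]
where $g$ has compact support and vanishes where $w$ does. We identify a density with the corresponding measure. The quantity $A(w,m)$ is increasing in both arguments and countably subadditive in $m$. Since $g$ can be modulated, it does not change when $m$ is translated.

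\subsection{Spectrum near a Lipschitz graph}
This is the Fourier counterpart of Lemma \ref{graph}.

\begin{lemma}\label{riesz}
Let $w$ be an $I$-weight of depth $J$, and let $\Gamma\subset\R^n$ be a bounded measurable set with
\[
|\xi_I-\xi'_I|\les K^{-1}|\xi-\xi'|+K^{-J},\qquad\xi,\xi'\in\Gamma .
\]
Then $A(w,\one_\Gamma)\les C^JK^{-|I|J}$.
\end{lemma}

\begin{proof}
Given $g$ with $\int|g|^2/w\le1$, define $v$ by $\hat v=\one_\Gamma\hat g$. Then $\|v\|_2^2=\la v,g\ra\le(\int w|v|^2)^{1/2}$. So it suffices to prove
\begin{equation}\label{trace}
\int w|v|^2\le C^JK^{-|I|J}\int|v|^2 .
\end{equation}
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]^n$ and spectrum in the unit ball. Let $b_l$ be the convolution of $a_l$ with $K^{-ln}\psi(K^{-l}\cdot)$. Then $b_l$ is bounded, $b_l\ge a_l$, and the spectrum of $b_l$ lies in $\{|\xi|\le K^{-l}\}$. Put
\[
F_J=|v|^2,\qquad F_l=b_lF_{l+1}\quad(0\le l<J).
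\]
These functions are nonnegative and integrable, and $w|v|^2\le F_0$.

The spectrum of $F_{l+1}$ lies within $2K^{-l-1}$ of the closure of $\Gamma-\Gamma$. At those of its points where $|\xi|\le K^{-l}$, the hypothesis gives $|\xi_I|\le C'K^{-l-1}$ for some $C'\les1$. Fix a Schwartz function $\gamma$ on $\R^{|I|}$ with $\hat\gamma=1$ on the ball of radius $2C'$. Let $\tilde b_l$ be the convolution of $b_l$, in the variables $x_I$ only, with $K^{-(l+1)|I|}\gamma(K^{-l-1}\cdot)$. Then $b_l-\tilde b_l$ and $F_{l+1}$ have disjoint spectra, and so
\[
\int F_l=\int\tilde b_lF_{l+1}.
\]
By the definition of an $I$-weight, the average of $a_l$ over any slice $\{x_{I^c}=\text{const}\}$ of a $K^{l+1}$-cube is at most $K^{-|I|}$. Hence $|\tilde b_l|\les K^{-|I|}$, and $\int F_l\le CK^{-|I|}\int F_{l+1}$. Iterating gives \eqref{trace}.
\end{proof}

\subsection{Truncation}\label{strunc}
Fix $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. Let $\chi(\bar\xi)=\beta(K\omega)\prod_j\beta(\eta_j/L_j)$, and let $\sigma$ be the image of $\chi\,d\bar\xi$ under $\bar\xi\mapsto(\Phi(\bar\xi),\bar\xi)$. If $w$ has compact support, then pairing $Ef$ with $g=wEf$ and using Cauchy--Schwarz gives
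\begin{equation}\label{dual}
\int w|Ef|^2\le A(w,\sigma)\|f\|_{L^2}^2 .
\end{equation}
We compare $\sigma$ with the densities
\[
m_R(\xi)=R\,\chi(\bar\xi)\one_{\{|\tau-\Phi(\bar\xi)|\le1/R\}},\qquad m_R^*(\xi)=R\,\chi(\bar\xi)\big\la R(\tau-\Phi(\bar\xi))\big\ra^{-2}.
\]
Since $m_R^*\les\sum_{u\in\Z}\la u\ra^{-2}m_R(\tau-u/R,\bar\xi)$, we have
\begin{equation}\label{tails}
A(w,m_R^*)\les A(w,m_R).
\end{equation}
We claim that, for $X$ as in Proposition \ref{linear},
\begin{equation}\label{trunc}
A(w,\sigma)\les A(w,m_R)+1\qquad\text{if }0\le w\le\one_X\text{ and }R=K^{2J}.
\end{equation}

Let $\int|g|^2/w\le1$. Then $g$ is supported in $X$ and $\|g\|_2\le1$. We have $\int|\hat g|^2d\sigma=\la\calK*g,g\ra$, where $\calK(x)=\int e^{\ii x\cdot\xi}d\sigma(\xi)$. The Fourier transform of $\beta(t/R)\calK$ is $O(m_R^*)$, so by \eqref{tails} this part of the kernel contributes $O(A(w,m_R))$. For the remaining part, take the Fourier transform in $y$ only. By \eqref{vdC} and \eqref{norm},
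\[
\Big|\int e^{\ii(t\Phi(\omega,\eta)+z\omega)}\chi(\omega,\eta)\,d\omega\Big|\les R^{-\frac12},\qquad|t|\ge R .
\]
By Plancherel's theorem in $y$, the remaining part thus contributes
\[
\les R^{-\frac12}\Big(\int\|g(t,z,\cdot)\|_{L^2_y}\,dt\,dz\Big)^2\le R^{-\frac12}K^J=1,
\]
because the projection of $X$ to the $(t,z)$-plane has area at most $K^J$. This proves \eqref{trunc}.

\subsection{Proof of Proposition \ref{linear}}
Let $R=K^{2J}$. Since $|\nabla\Phi|\les K^{-1}$, the support of $m_R$ satisfies the hypothesis of Lemma \ref{riesz} with $I=\{i\}$ and depth $2J$. So in case (i) we have $A(w,m_R)\les R\cdot C^{2J}R^{-1}$. Now (i) follows from \eqref{dual} and \eqref{trunc}, applied to $w\one_X$.

For (ii), put $A_j=A(\one_X,m_{K^{2j}})$. Plancherel's theorem gives $A_j\les K^{2j}$. We also have the following recursion, whose proof we postpone to Section \ref{slast}.

\begin{lemma}\label{step}
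In the setting of Proposition \ref{linear}(ii), for $3\le j\le J$,
\[
A_j\le CA_{j-1}+K^2C^jK^{-j}M .
\]
\end{lemma}

Let $j_0\ge2$ be the least integer with $K^{3j_0}\ge M$. Then $K^{2j_0}\les_KM^{2/3}$ and $K^{-j_0}M\le M^{2/3}$. If $J\le j_0$, the bound $A_J\les K^{2J}$ suffices. Otherwise we iterate the lemma from $J$ down to $j_0$. In both cases $A_J\les_KC^JM^{2/3}$, and (ii) follows from \eqref{dual} and \eqref{trunc}. \qed

\section{Main argument}\label{smain}

We now prove Proposition \ref{model}. Normalize $\|f_i\|_{L^2}=1$ and put $\mu_i(q)=\int_q|E_if_i|^2$. We claim that any family of $N$ unit cubes contains a cube $q$ with
\begin{equation}\label{weak}
\mu_1(q)\cdots\mu_k(q)\les_KN^{-\frac2{p(k)}+\frac C{\log K}}.
\end{equation}
This bounds the $N$-th term of the decreasing rearrangement of $(\mu_1\cdots\mu_k)(q)$. The proposition then follows by choosing $K$ so large that $\frac2{p(k)}-\frac C{\log K}>\frac2p$.

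Let $J\ge1$ be the least integer with $K^J\ge N$. For at least $N/k$ of the cubes, the largest of $\mu_1(q),\dots,\mu_k(q)$ has the same index, which by symmetry we take to be $1$. Apply Lemma \ref{factor} to these cubes, with depth $2J$ and with
\[
I_1=\{1,n\},\qquad I_i=\{i\}\quad(2\le i\le k).
\]
On these cubes $1/N\le w_1\le1$. By the pigeonhole principle there are $M\ge1$ and a union $X$ of $\ges N/\log(2N)$ of them on which $1/M\le w_1\le2/M$. Proposition \ref{linear} gives
\[
\sum_{q\subset X}\Big(M^{-\frac23}\mu_1(q)+\sum_{i=2}^kw_i(q)\mu_i(q)\Big)\les_KC^J .
\]
Hence for some $q\subset X$ the expression in parentheses is at most $\delta$, where $\delta\les_KC^JN^{-1}\log(2N)$. At this cube, where $\mu_1$ is the largest factor,
\[
(\mu_1\cdots\mu_k)^{\frac{2k+1}{2k}}\le\mu_1^{\frac32}\mu_2\cdots\mu_k\le\frac{\delta^{k+\frac12}M}{w_2\cdots w_k}\le\frac{2\delta^{k+\frac12}}{w_1\cdots w_k}\le2N\delta^{k+\frac12}.
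\]
Thus $\mu_1\cdots\mu_k\les\delta^kN^{\frac{2k}{2k+1}}$. Since $k-\frac{2k}{2k+1}=\frac2{p(k)}$ and $C^J\les N^{\log C/\log K}$, this is \eqref{weak}. \qed

\section{Proof of Lemma \ref{step}}\label{slast}

Put $\rho=K^j$, $R=\rho^2$ and $r=R/K^2$. Since $j\ge3$, we have $r\ge4\rho$. Fix $g$ supported in $X$ with $\|g\|_2\le1$. We have to show that
\begin{equation}\label{want}
\int m_R|\hat g|^2\les A(\one_X,m_r)+K^2C^j\rho^{-1}M .
\end{equation}
We dominate $m_R$ by a sum of bumps whose kernels are concentrated on $\rho\times\dots\times\rho\times R$ tubes. The part of these kernels with $|t|\les r$ gives the first term. For the rest, we use Lemma \ref{graph} at the scales above $\rho$ and Lemma \ref{riesz} at the scales below $\rho$. Lemma \ref{mirsky} combines the two.

\subsection{The kernel and its near part}
Let $\calL=\rho^{-1}\Z^k\cap3B$. Using a smooth partition of unity, write $\chi=\sum_{\theta\in\calL}\chi_\theta$, where $\chi_\theta\ge0$ is supported in $\{|\bar\xi-\theta|_\infty\le\rho^{-1}\}$ and $|\partial^\alpha\chi_\theta|\les_\alpha\rho^{|\alpha|}$. Set
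\[
\xi_\theta=(\Phi(\theta),\theta),\qquad V_\theta=\nabla\Phi(\theta),\qquad\ell_\theta(\bar\xi)=\Phi(\theta)+V_\theta\cdot(\bar\xi-\theta).
\]
By \eqref{norm}, $|\Phi-\ell_\theta|\les R^{-1}$ on the support of $\chi_\theta$. Fix $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ge0$ everywhere and $\hat\phi\ge1$ on $[-C,C]$, for a large $C$. A multiple of the autocorrelation of a narrow bump will do. Define $\calK_\theta$ by
\[
\hat\calK_\theta(\xi)=R\,\chi_\theta(\bar\xi)\,\hat\phi\big(R(\tau-\ell_\theta(\bar\xi))\big).
\]
Then $m_R\le\sum_\theta\hat\calK_\theta$, so the left side of \eqref{want} is $\les\sum_\theta\la\calK_\theta*g,g\ra$. By Fourier inversion,
\begin{equation}\label{kernel}
\calK_\theta(x)=e^{\ii x\cdot\xi_\theta}\phi(t/R)\,\psi_\theta(\bar x+tV_\theta),\qquad|\partial^\alpha\psi_\theta(\bar x)|\les_\alpha\rho^{-k-|\alpha|}\la\bar x/\rho\ra^{-n},
\end{equation}
where $\psi_\theta$ is the inverse Fourier transform of $\chi_\theta(\theta+\cdot)$.

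Split $\calK_\theta=\beta(t/r)\calK_\theta+\calK_\theta^{\rm far}$. The first term has Fourier transform $r\chi_\theta\,\hat\gamma(r(\tau-\ell_\theta))$, where $\gamma(s)=\beta(s)\phi(s/K^2)$. Uniformly in $K$ we have $|\hat\gamma(s)|\les\la s\ra^{-2}$, and $r|\Phi-\ell_\theta|\les1$ on the support of $\chi_\theta$. So these Fourier transforms add up to $O(m_r^*)$. By \eqref{tails}, the near parts contribute $O(A(\one_X,m_r))$ to \eqref{want}.

\subsection{The far part}
Separate the small and the large scales of $w=a_0\cdots a_{2J-1}$:
\[
w'=a_0\cdots a_{j-1},\qquad w''=a_j\cdots a_{2j-1}.
\]
Both $w'$ and $w''(\rho\,\cdot)$ are $\{i,n\}$-weights of depth $j$, and $w'w''\ge w\ge1/M$ on $X$. Below, $Q$ and $Q'$ run over the $\rho$-cubes that meet $X$. As $w''$ is constant on these cubes, we can write
\begin{equation}\label{gQ}
g=\sum_Qw''(Q)^{\frac12}g_Q,\qquad\text{with $g_Q$ supported in $Q$ and }\ \sum_Q\int\frac{|g_Q|^2}{w'}\le M .
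\end{equation}
We introduce a tube, an even function that accounts for its tails, and a frequency bump:
\begin{gather*}
T_\theta=\{x:\ r/2\le|t|\le2R,\ |\bar x+tV_\theta|_\infty\le\rho\},\\
W_\theta(x)=\sum_{u\in\Z^k}\la u\ra^{-n}\one_{T_\theta}(t,\bar x-\rho u),\qquad h_\theta(\xi)=\la\rho(\xi-\xi_\theta)\ra^{-n-1}.
\end{gather*}

The pairing $\la\calK_\theta^{\rm far}*g_{Q'},g_Q\ra$ involves the kernel only on the cube of side $2\rho$ centered at $x_{QQ'}=c(Q)-c(Q')$. We may therefore multiply the kernel by a smooth cutoff that equals $1$ on this cube and is supported in its double. Recall that $\calK_\theta^{\rm far}$ vanishes unless $r\le|t|\le R$, and that $r\ge4\rho$. By \eqref{kernel}, the product is $e^{\ii x\cdot\xi_\theta}$ times a function whose derivatives of order $\alpha$ are $O_\alpha(\rho^{-k-|\alpha|}W_\theta(x_{QQ'}))$. Its support has volume $O(\rho^{k+1})$, so its Fourier transform is $O(\rho\,W_\theta(x_{QQ'})h_\theta)$. Hence
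\[
|\la\calK_\theta^{\rm far}*g_{Q'},g_Q\ra|\les\rho\,W_\theta(x_{QQ'})\int h_\theta|\hat g_Q||\hat g_{Q'}| .
\]
Multiply this by $(w''(Q)w''(Q'))^{1/2}$ and use
\[
2(w''(Q)w''(Q'))^{\frac12}|\hat g_Q||\hat g_{Q'}|\le w''(Q')|\hat g_Q|^2+w''(Q)|\hat g_{Q'}|^2 .
\]
Summing, and using the symmetry in $Q$ and $Q'$, we obtain
\[
\sum_\theta|\la\calK_\theta^{\rm far}*g,g\ra|\les\rho\sum_Q\int\Big(\sum_\theta\lambda_Q(\theta)h_\theta\Big)|\hat g_Q|^2,\qquad\lambda_Q(\theta)=\sum_{Q'}W_\theta(x_{QQ'})w''(Q').
\]
In view of \eqref{gQ}, the estimate \eqref{want} follows once we show that, for every $Q$,
\begin{equation}\label{goal}
A\Big(w',\sum_{\theta\in\calL}\lambda_Q(\theta)h_\theta\Big)\les K^2C^j\rho^{-2}.
\end{equation}

\subsection{Argument for \eqref{goal}}
For distinct points $\theta=(\omega,\eta)$ and $\theta'=(\omega',\eta')$ of $\calL$, declare
\[
\theta\prec\theta'\quad\Longleftrightarrow\quad\omega'-\omega\ge C_1K^{-1}|\eta'-\eta| ,
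\]
where $C_1\les1$ is a large constant. By the triangle inequality this is a partial order. We will prove that, for every chain $\calC$ and every antichain $\calA$,
\begin{equation}\label{two}
\sum_{\theta\in\calC}\lambda_Q(\theta)\les K^2C^j,\qquad A\Big(w',\sum_{\theta\in\calA}h_\theta\Big)\les C^j\rho^{-2}.
\end{equation}
These two bounds imply \eqref{goal}, by Lemma \ref{mirsky} and the subadditivity of $A$.

\emph{Chains.} Write $V_\theta=(V_\theta^z,V_\theta^y)$. Let $\theta,\theta'\in\calC$, so that $|\eta-\eta'|\le C_1^{-1}K|\omega-\omega'|$. The function $\partial_\omega^2\Phi$ has constant sign on $3B$. So if $C_1$ is large enough, \eqref{norm} gives
\begin{equation}\label{veloc}
|V_\theta^z-V_{\theta'}^z|\ges|\omega-\omega'|,\qquad|V_\theta^y-V_{\theta'}^y|\les K^{-1}|\omega-\omega'|\les K^{-1}|V_\theta^z-V_{\theta'}^z| .
\end{equation}
If $T_\theta$ and $T_{\theta'}$ intersect, then $|V_\theta^z-V_{\theta'}^z|\le4\rho/r=4K^2/\rho$. Distinct elements of $\calC$ have distinct coordinates $\omega\in\rho^{-1}\Z$. So by \eqref{veloc} each point lies in $O(K^2)$ of the tubes $T_\theta$, $\theta\in\calC$.

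Next let $x\in T_\theta$ and $x'\in T_{\theta'}$. Using \eqref{veloc} and $|V_{\theta'}|\les K^{-1}$, we get
\begin{align*}
|y-y'|&\les|t|\,|V_\theta^y-V_{\theta'}^y|+K^{-1}|t-t'|+\rho\\
&\les K^{-1}|t|\,|V_\theta^z-V_{\theta'}^z|+K^{-1}|t-t'|+\rho\\
&\les K^{-1}\big(|z-z'|+|t-t'|\big)+\rho .
\end{align*}
Thus $\Gamma=\bigcup_{\theta\in\calC}T_\theta=-\Gamma$, which has diameter $O(R)$, satisfies the hypothesis of Lemma \ref{graph} after dilation by $\rho^{-1}$, with $I=\{i,n\}$ and depth $j$. So do its translates. Applying that lemma to $w''(\rho\,\cdot)$ we find
\[
\sum_{\theta\in\calC}\lambda_Q(\theta)\les K^2\sum_{u\in\Z^k}\la u\ra^{-n}\sum_{Q':\,c(Q')\in\Gamma+c(Q)-(0,\rho u)}w''(Q')\les K^2C^j .
\]

\emph{Antichains.} If $\theta,\theta'\in\calA$, then $|\omega-\omega'|\le C_1K^{-1}|\eta-\eta'|$. By \eqref{norm} we also have $|\Phi(\theta)-\Phi(\theta')|\les K^{-1}|\theta-\theta'|$. So the disjoint union
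\[
\Gamma'=\bigcup_{\theta\in\calA}\big(\xi_\theta+[0,\rho^{-1})^n\big)
\]
satisfies the hypothesis of Lemma \ref{riesz} with $I=\{i,n\}$ and depth $j$. Hence $A(w',\one_{\Gamma'})\les C^j\rho^{-2}$. Since
\[
\sum_{\theta\in\calA}h_\theta\les\sum_{u\in\Z^n}\la u\ra^{-n-1}\one_{\Gamma'+u/\rho},
\]
the second bound in \eqref{two} follows from the translation invariance of $A$. This completes the proof of Lemma \ref{step}, and with it that of Theorem \ref{main}. \qed

\end{document}
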